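# Existence, uniqueness and stability of global Wilson-Fisher fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wilson-Fisher fixed point of $O(N)$ symmetric scalar theories is analysed in the local potential approximation, without truncations or numerical input. For every real $N>-2$ and every dimension $2<d<4$, it is proved that the fixed point exists, is unique, and extends analytically to all real and purely imaginary fields. It has exactly one relevant and no marginal $O(N)$ symmetric direction, with $\frac12<\nu<\frac1{d-2}$ and $\omega>0$. The limit $N\to\infty$ is established for all fields, including the region where it differs from the infinite-$N$ solution. The parameter governing imaginary fields is shown to receive a correction of relative order $N^{-2/3}$, whose exact coefficient is set by the first zero of the Airy function.

## I. Introduction

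The critical behaviour of fluids, magnets, superfluids and polymers is described by the Wilson-Fisher fixed points of $O(N)$ symmetric scalar theories [1]. Away from four dimensions and from infinite $N$, these fixed points have no small parameter. Most of what is known about them there rests on computation.

Functional renormalisation [2–4] reduces the problem, at leading order in the derivative expansion, to a non-linear ordinary differential equation. Almost all of its solutions are singular, and the exceptional ones are usually found by numerical tuning [5–7]. Building on [8], Jüttner, Litim and Marchais [9] combined local expansions with numerical integration to obtain the three-dimensional fixed point for all real and imaginary fields, at selected $N$ up to $10^4$. They inferred from their data that finite-$N$ solutions do not approach the infinite-$N$ solution at large imaginary fields. Global solutions for real fields have also been computed with spectral methods [10], by inward integration [11], and with neural networks [12].

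Rigorous results are available for a single field. For $N=1$, Felder [13] constructed the fixed point in $2<d<4$ and gave bounds on its exponents, and Lima [14] obtained uniqueness for $3\le d<4$. We are not aware of a proof of existence, uniqueness or stability for general $N$. These properties cannot be taken for granted, since other $O(N)$ fixed points are found to appear and to annihilate as $d$ and $N$ vary [15].

In this paper we prove that the global solution computed in [9] exists and is unique, for all $N>-2$ and $2<d<4$ at once. We also prove that it has a single relevant direction, and we determine how it behaves at large $N$. The main new ingredient is a pair of monotonic functions of the field which together fix the sign of the exponent $\omega$. Two general ideas are borrowed. Deducing uniqueness from the zeros of the linearised solution goes back to Coffman and Kwong [16]. Airy functions are a familiar feature of slow passage through a fold [17].

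Sec. II contains the equations and the strategy, Sec. III the results and their proofs, and Sec. IV a discussion.

## II. Renormalisation group

This section fixes the notation and turns the search for fixed points into a one-parameter shooting problem.

### A. Local potential approximation

With the optimised cutoff [4] and the normalisation of [9], the dimensionless potential $u(\rho)$ obeys

$$\partial_t u=-du+(d-2)\rho u'+\frac{N-1}{1+m^2}+\frac1{1+M^2},\qquad m^2=u',\quad M^2=u'+2\rho u''. \tag{1}$$

Here $t=\ln k$, and $\rho$ is half the square of the dimensionless field. Imaginary fields correspond to $\rho<0$. Throughout, $2<d<4$ and $N>-2$ are real, and

$$n=N+2,\qquad \epsilon=4-d,\qquad \kappa=\tfrac12(d-2)\in(0,1).$$

A *fixed point* is a $t$-independent solution $u\in C^3[0,\infty)$ with $m^2,M^2>-1$. It is *of Wilson-Fisher type* if, for some $\rho_0>0$, we have $u'<0$ on $[0,\rho_0)$ and $u'>0$ on $(\rho_0,\infty)$. Neither monotonicity of $u'$ nor a growth law is assumed.

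### B. Wilson-Polchinski flow

We use the Legendre transformation of [18], $z=\rho(1+u')^2$ and $v=u+\rho\,u'^2$. Primes on functions of $z$ denote $d/dz$. With $y=v'$, $p=y'$ and $X=y+2zp$ one finds

$$y=\frac{m^2}{1+m^2},\qquad X=\frac{M^2}{1+M^2},\qquad \rho=z(1-y)^2,\qquad \frac{d\rho}{dz}=(1-y)(1-X). \tag{2}$$

Since $\partial_tv|_z=\partial_tu|_\rho$, the flow (1) becomes

$$-\partial_tv=2zv''+[N-(d-2)z]v'-2zv'^2+dv-N. \tag{3}$$

One derivative gives the fixed point equation

$$2zy''+(n-cz)y'+2y(1-y)=0,\qquad c\equiv d-2+4y. \tag{4}$$

Conversely, a solution of (4) with $y<1$ and $X<1$ gives a stationary solution of (1) through (2). For $z>0$ an equivalent form of (4) is

$$(z\mu p)'=-\mu\,y(1-y),\qquad \mu=z^{N/2}\exp\Big(-\frac12\int_0^zc\Big). \tag{5}$$

A solution which is regular at the origin, with $y(0)=\sigma$, satisfies $y=\sigma+\int_0^zp$ and

$$p(z)=\frac12\int_0^1d\theta\,\theta^{n/2-1}\,\big[czp-2y(1-y)\big](\theta z).$$

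For $n>0$ this is a contraction on a small interval or complex disc. Hence there is exactly one such solution for each $\sigma$. It is analytic in $z$ and $\sigma$, and $p(0)=-2\sigma(1-\sigma)/n$. It can be continued along the real axis for as long as $y$ stays bounded, because (4) is linear in $p$.

### C. Linear perturbations

Perturbations $\delta v=e^{-\lambda t}f$ and $\delta y=e^{-\lambda t}h$ obey $\mathcal Lf=\lambda f$ and $Lh=\lambda h$, where

$$\mathcal Lf=2zf''+(N-cz)f'+d\,f,\qquad Lh=\frac1\mu(2z\mu h')'+(2-4y-4zp)h, \tag{6}$$

and $(\mathcal Lf)'=Lf'$. Working with $L$ removes the vacuum energy. As usual [5, 7], eigenperturbations are required to be regular at $z=0$ and square integrable with weight $\mu$.

Suppose that $y\to1$ and $zp\to0$ as $z\to\infty$, which will be proved below. In the variable $x=\sqrt{2z}$, the operator $-L$ is then equivalent to a Schrödinger operator with the confining potential $(N^2-1)/(4x^2)+c^2x^2/16+O(1)$. Regularity at the origin selects the principal solution if $N\ge0$. It is a Neumann condition at a regular endpoint if $-2<N<0$. Sturm-Liouville theory [19] therefore gives three facts.

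- The spectrum consists of simple eigenvalues $\lambda_0>\lambda_1>\dots\to-\infty$, and the eigenfunction $h_j$ has $j$ zeros in $(0,\infty)$.
- For any real $\lambda$, the number of zeros in $(0,\infty)$ of the regular solution of $Lh=\lambda h$ equals the number of eigenvalues above $\lambda$.
- If $f$ is regular at the origin, and $f$ and $Lf$ are polynomially bounded, then $z\mu(fh_j'-f'h_j)$ vanishes at both ends.

The leading exponents are $\nu=1/\lambda_0$ and $\omega=-\lambda_1$.

### D. Strategy

For $\sigma<0$, let $[0,Z)$ be the largest interval on which $p>0$ and $y<1$. There are three possibilities:

- $\sigma\in J_+$ if $Z<\infty$ and $y(Z)=1$;
- $\sigma\in J_-$ if $Z<\infty$, $y(Z)<1$ and $p(Z)=0$;
- $\sigma\in J_0$ if $Z=\infty$.

The constants $y=0$ and $y=1$ solve (4), so no other solution takes these values with $p=0$. In the first case, therefore, $p(Z)>0$. In the second, $p'(Z)\le0$ and (4) force $0<y(Z)<1$ and $p'(Z)<0$. Both crossings are transversal, and so $J_\pm$ are open.

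We show that $J_\pm$ are non-empty, which gives a point of $J_0$. We then derive inequalities for *every* solution in $J_0$. These determine the number of relevant directions, which in turn implies uniqueness. The following elementary observation is used repeatedly.

**Sign rule.** *Let $f\in C^1[0,Z)$ obey $zf'+Af=BS$ on $(0,Z)$, with $A,B,S$ smooth and $B>0$. Suppose there is a least point $z_1\ge0$ with $f(z_1)\ge0$. If $z_1=0$, suppose also that $A,B,S$ are smooth at the origin with $A(0),B(0)>0$. Then $S(z_1)\ge0$. Suppose further that one of the inequalities $S'>0$ or $S>0$ holds throughout every interval $[z_1,z_2]$, $z_2\geq z_1$, on which $f\ge0$. Then $f>0$ and $S>0$ on $(z_1,Z)$.*

The first claim follows by evaluating the equation at $z_1$. For the second, let $I=\exp\int A\,dz/z$. The product $If$ tends to zero at $z_1$, and its derivative has the sign of $S$. Under either hypothesis $S>0$ just to the right of $z_1$, so $f$ is positive there. The source $S$ then stays positive for as long as $f$ does, and $If$ cannot return to zero.

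## III. Results

We first state the results and then prove them in turn.

### A. Statements

Let $2<d<4$ and $N>-2$.

$(i)$ **Existence and uniqueness.** There is exactly one fixed point of Wilson-Fisher type.

$(ii)$ **Global form.** It extends to a real analytic solution for all $\rho\in\mathbb R$, with $u''>0$ and $m^2,M^2>-1$ everywhere. Its minimum obeys

$$\frac{N-1}{d-2}<\rho_0<\frac{N+2}{d-2}. \tag{7}$$

There are constants $\gamma,\zeta>0$ such that

$$u'\sim\gamma\,\rho^{2/(d-2)}\quad(\rho\to\infty),\qquad 1+u'\sim\frac{\zeta}{\sqrt{-\rho}}\quad(\rho\to-\infty). \tag{8}$$

$(iii)$ **Exponents.** Its exponents obey

$$\frac12<\nu<\frac1{d-2},\qquad\omega>0. \tag{9}$$

For $N\ge1$, every other fixed point with $u'>0$ at large $\rho$ has at least two relevant directions.

$(iv)$ **Large $N$.** At infinite $N$ the known solution [6, 8] is $\rho/N=\varrho(u')$, with

$$\varrho(w)=\frac1{d-2}+\frac12\int_0^1\frac{d\theta}{\theta^{d/2}}\Big[1-\frac1{(1+\theta w)^2}\Big]. \tag{10}$$

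On $(-1,0)$, the function $-(1+w)^2\varrho(w)$ attains its maximum $\tau_c>0$ at a single point $w_c$. Let $\rho(w)$ be the inverse of $w=u'(\rho)$ at finite $N$. Then, at fixed $d$,

$$\lim_{N\to\infty}\frac{\rho(w)}N=\begin{cases}\varrho(w),&w\ge w_c,\\[1mm]-\tau_c/(1+w)^2,&-1<w\le w_c.\end{cases} \tag{11}$$

Moreover,

$$\zeta^2=\tau_cN+\alpha_1\Big(\frac Nq\Big)^{1/3}+o(N^{1/3}),\qquad q=\frac{-w_c}{(1+w_c)^2\,\tau_c}, \tag{12}$$

where $-\alpha_1=-2.3381\ldots$ is the first zero of the Airy function $\mathrm{Ai}$.

### B. Existence

Equation (4) implies

$$2zp''+(n+2-cz)p'=(8y+4zp-\epsilon)\,p, \tag{13}$$

$$X'=2y(X-1)+[(d-2)z-(N-1)]\,p. \tag{14}$$

We claim that

$$p'<0\ \text{ and }\ X<1\ \text{ on }[0,Z)\quad\text{if }\sigma\notin J_+, \tag{15}$$

$$y\to1\ \text{ and }\ zp\to0\ \text{ as }z\to\infty\quad\text{if }\sigma\in J_0. \tag{16}$$

By (13), $p'(0)<0$. The source $8y+4zp-\epsilon$ has positive derivative wherever $p'\ge0$. If $p'$ had a zero, the sign rule would make $p$ increase from there up to $Z$. This is incompatible with $p(Z)=0$, and also with $y$ being bounded on an infinite interval. Hence $p'<0$.

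For $\sigma\in J_0$, the function $p$ is decreasing and integrable, so $zp\to0$. Dividing (4) by $z$ and integrating shows that $\int^\infty y(1-y)\,dz/z$ converges. The limit of $y$ is thus $0$ or $1$. If it were $0$, then $y<0$ and $c\to d-2>0$, and (4) would give $p'>0$ at large $z$. This proves (16).

Next, $X(0)=\sigma<1$, and the square bracket in (14) increases. By the sign rule, once $X$ reaches $1$ it stays above $1$. For $\sigma\in J_-$ this contradicts $X(Z)=y(Z)<1$. For $\sigma\in J_0$, (14) would make $X$ increase at large $z$, whereas $X\to1$ by (16). This proves (15).

*The set $J_+$ is not empty.* If $\sigma\notin J_+$, then $y$ has a zero $z_0<Z$. There, (4) and $p'<0$ give $z_0<n/(d-2)$. Put $z_1=|\sigma|/(2p(0))=n/(4(1-\sigma))$. Concavity of $y$ gives $z_1<z_0$ and $y(z_1)\le\sigma/2$. Since $\rho$ increases with $z$ by (2) and (15),

$$\frac{n\,(1-\sigma/2)^2}{4(1-\sigma)}\le\rho(z_1)<z_0<\frac n{d-2}.$$

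This fails for large $|\sigma|$, so all such $\sigma$ lie in $J_+$.

*The set $J_-$ is not empty.* As $\sigma\to0^-$, the function $y/|\sigma|$ converges in $C^1$ on bounded intervals to a solution of the linearisation of (4) about $y=0$. The derivative of this limit is a positive multiple of ${}_1F_1\big(-\frac\epsilon{d-2};\frac n2+1;\kappa z\big)$. A Kummer function with negative first and positive second parameter changes sign on the positive axis [20]. For small $|\sigma|$, therefore, $p$ vanishes while $|y|$ is still small.

The half-line $\sigma<0$ is not the union of two disjoint non-empty open sets. We conclude that $J_0$ is not empty.

### C. Shape of the potential

Let $\sigma\in J_0$, and define

$$\begin{gathered}a=-p'/p>0,\qquad b=za,\qquad V=n-2b,\qquad W=c+2a,\\ U=W'=4p+2a',\qquad K=N-zW,\qquad D=4p-a^2.\end{gathered} \tag{17}$$

The central result of this section is that, for all $z\ge0$,

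$$b<\tfrac32,\qquad W'>0,\qquad V'<0,\qquad a'<0. \tag{18}$$

We first collect the identities needed. The definitions give $X'=(3-2b)p$ and $D'=-aU$. Equations (4) and (13) read

$$(K+2)\,p=-2y(1-y),\qquad zU=d-2W-aK. \tag{19}$$

The second relation can also be written as

$$2za'+(n+2-cz-2b)\,a=\epsilon-8y-4zp,\qquad\text{or}\qquad(z^2pW)'=zp\,(d-Na). \tag{20}$$

Differentiating (14), the second relation in (19), and the first relation in (20), we obtain

$$X''+\Big[\frac{N-1}{2z}-\frac c2\Big]X'=-p\,\Big[\frac{d+2}2-2X-\frac{3(N-1)}{2z}\Big], \tag{21}$$

$$zU'+\big(3-b+\tfrac12K\big)U=\Sigma,\qquad\Sigma\equiv2pK+aW, \tag{22}$$

$$2b''+\Big[\frac{n-4b}z-c\Big]b'=-\frac{3-2b}{z^2}\,Q,\qquad Q\equiv4z^2p-b-\frac{(N-1)\,b}{3-2b}, \tag{23}$$

$$2za''+(n+4-4b-cz)\,a'=aW-4X'. \tag{24}$$

At any point where $zU=0$ we have $b'=a-2zp$ and $2W=d-aK$. There the source in (22) takes the two forms

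$$\Sigma=2Np+b'W=\tfrac12(KD+d\,a). \tag{25}$$

The proof of (18) has five steps.

*Step 1: $b<\frac32$.* We must show $X'>0$, which holds at $z=0$. Apply the sign rule to $f=-X'$, with $S$ the square bracket on the right of (21). For $N\le1$ we have $S>0$, because $X<1$ and $d>2$. For $N>1$ we have $S'>0$ wherever $X'\le0$. A zero of $X'$ would thus make $X$ decrease from then on. This contradicts $X<1$ and $X\to1$.

*Step 2: $U>0$ if $N\le0$.* By the second relation in (20), $W>0$ on $[0,\infty)$, so $K\le0$. Suppose $z_1$ is the least point with $U\le0$. Then $z_1U(z_1)=0$ and $\Sigma(z_1)\le0$, and (25) gives $D(z_1)>0$. Write $\Sigma=pW\,\Xi$, where

$$\Xi=\frac ap-2z+\frac{2N}W,\qquad \Xi'=\frac{U/2-D}p-\frac{2NU}{W^2}.$$

For as long as $U\le0$ we have $D'\ge0$, hence $D>0$ and $\Xi'<0$. The sign rule with $f=-U$ and $S=-\Xi$ gives $U<0$ on $(z_1,\infty)$. Then $4p>D\ge D(z_1)>0$ there, contradicting $p\to0$.

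*Step 3: if $N>0$, then $U>0$ up to and including the first zero of $b'$, and everywhere if there is none.* Note that $b'(0)=a(0)>0$. Suppose the least point $z_1$ with $U\le0$ lies in this range. Then $zU=0$, $\Sigma\le0$ and $b'\ge0$ at $z_1$. The first form in (25) requires $W<0$. Thus $K>0$, and the second form requires $D<0$, that is $p<a^2/4$.

Put $s=-y(z_1)$. The inequality $W<0$ implies $2s>a$. Eliminating $K$ from (19) gives

$$0=zU=\epsilon+8s-2a-\frac{2a\,s(1+s)}p<\epsilon-\frac{8s}a-\frac{2(a-2s)^2}a<\epsilon-4,$$

which is impossible.

*Step 4: $b'>0$.* Suppose $z_1>0$ is the first zero of $b'$. By Steps 2 and 3, $U(z_1)>0$. By Step 1, $(z^2p)'=(2-b)zp>0$. Consider an interval $[z_1,z_2]$ on which $b'\le0$. If $N\ge1$, then $Q'>0$ there. If $N<1$, the identity $z^2U=4z^2p-2b+2zb'$ gives

$$Q>4z^2p-2b\ge z_1^2\,U(z_1)>0.$$

In both cases the sign rule with $f=-b'$ gives $b'<0$ and $Q>0$ on $(z_1,\infty)$. The square bracket in (23) tends to $-(d+2)$, so $b''<0$ at large $z$. Then $b\to-\infty$, contradicting $b>0$. Hence $b'>0$ everywhere, and Steps 2 and 3 give $U>0$ everywhere.

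*Step 5: $a'<0$.* By Steps 1 and 4, $X'=(3-2b)p$ is positive and $X''<0$. Suppose $z_1$ is the least point with $a'\ge0$. The source $S=aW-4X'$ in (24) is non-negative there. So $W>0$ at $z_1$, and hence beyond it. Then $S'=a'W+aU-4X''>0$ for as long as $a'\ge0$. By the sign rule $a$ increases on $(z_1,\infty)$, contradicting $za<\frac32$.

This proves (18). The inequality $X'>0$ says that the radial mass grows with the field. It has the form of the condition on single-site potentials which underlies the GHS inequality [21].

### D. Large-field asymptotics

Let $\sigma\in J_0$ and $w=u'=y/(1-y)$. Using (2), the fixed point equation (4) can be written as

$$2w\frac{d\rho}{dw}=(d-2)\rho-\frac V{(1+w)^2}. \tag{26}$$

This is the infinite-$N$ equation with $N$ replaced by the function $V$. By (18), $N-1<V<N+2$ for $z>0$. Setting $w=0$ gives (7).

As $z\to\infty$ we have $w\to\infty$. By (26), the derivative of $\rho\,w^{-\kappa}$ with respect to $w$ is $O(w^{-3-\kappa})$, so $\rho\,w^{-\kappa}$ has a finite limit. If the limit vanished we would have $\rho=O(w^{-2})$, which is impossible because $\rho$ is positive and increasing. Thus $\rho\to\infty$, and the first relation in (8) holds. In particular, every $\sigma\in J_0$ gives a fixed point of Wilson-Fisher type.

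We now continue the solution to its maximal interval $(-z_p,0]$ on the negative axis. There $p>0$ and $p'<0$. Indeed, at the zero of $p$ closest to the origin, (4) would give $p'<0$, although $p>0$ to its right. Likewise, at the closest zero of $p'$, (13) would give $p''>0$, although $p'<0$ to its right.

Let $\bar z=-z$, $s=-y$ and $s_0=-\sigma$. Then $s$ is an increasing convex function of $\bar z$, and it is unbounded on the maximal interval. Integrating (4) once gives

$$\frac{ds}{d\bar z}=p=s^2-\Big(\frac N{2\bar z}+\kappa\Big)s+\frac1{2\bar z}\Big(Ns_0+d\int_0^{\bar z}s\Big). \tag{27}$$

Away from $\bar z=0$ the right-hand side is $s^2+O(s)$. Hence $z_p$ is finite, and $y\sim-1/(z+z_p)$.

For $z<0$ we have $X<y<0$. By (2), $\rho$ is therefore an analytic function with positive derivative which maps $(-z_p,\infty)$ onto $\mathbb R$. Since $1+u'=\sqrt{z/\rho}$, the second relation in (8) follows, with

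$$\zeta^2=z_p. \tag{28}$$

This proves $(ii)$ for every solution in $J_0$. The singularity at $-z_p$ was found numerically in [7], and the relation (28) is due to [9].

### E. Exponents

Let $\sigma\in J_0$. Equations (6) and (13) give

$$L\,p=W\,p,\qquad L(zp)=V\,p. \tag{29}$$

The two monotonic functions in (18) thus measure the response of the fixed point equation to shifts and to rescalings of $z$.

*The bound $\omega>0$.* Let $z_1>0$ be the only zero of $h_1$, and put $f=(z-z_1)p$. Then $Lf=\Phi\,p$, where $\Phi=V-z_1W$ is strictly decreasing by (18). Both $f$ and $h_1$ vanish at $z_1$. Green's identity therefore holds without boundary terms on $(0,z_1)$ and on $(z_1,\infty)$ separately. Denote normalised averages over these two intervals, with the positive weight $\mu p|h_1|$, by $\langle\cdot\rangle_-$ and $\langle\cdot\rangle_+$. We obtain $\langle\Phi\rangle_\pm=\lambda_1\langle z-z_1\rangle_\pm$, and so

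$$\omega=-\lambda_1=\frac{\langle\Phi\rangle_--\langle\Phi\rangle_+}{\langle z\rangle_+-\langle z\rangle_-}>0. \tag{30}$$

*The bounds on $\nu$.* Define $r=dw/dz=p/(1-y)^2$ and $\chi=zp/(1-y)$. The inequality $X<1$ means $\chi<\frac12$.

We first show $r<1$. Since $D'=-aU<0$ and $D\to0$, we have $D>0$, that is $a<2\sqrt p$. Consequently

$$\frac{r'}r=\frac{2p}{1-y}-a>2\sqrt p\,(\sqrt r-1).$$

If $r\ge1$ at some point, then $r\ge1$ beyond it, and $w$ grows at least linearly in $z$. This would give $\rho=z/(1+w)^2\to0$, which is false.

Using (19) one finds $\mathcal Lw=(d-2)w-2r(1-2\chi)$. We differentiate this with the help of $zr'=(2\chi-b)r$ and $z\chi'=\chi(1-b+\chi)$. We also apply $L$ directly to $(1-y)^2$. The results are

$$\frac{Lr}r=d-2+\frac2z\Big[6\Big(\chi-\frac b3\Big)^2+b\Big(1-\frac{2b}3\Big)\Big]>d-2, \tag{31}$$

$$\frac{L(1-y)^2}{(1-y)^2}=2-4zp\,(1-r)<2, \tag{32}$$

for $z>0$. For either of these positive test functions $f$ we have $\lambda_0\int\mu h_0f=\int\mu h_0Lf$, with $h_0>0$. Hence $d-2<\lambda_0<2$. This proves (9) for every solution in $J_0$.

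### F. Uniqueness

*The set $J_0$ is a single point.* Let $\sigma_*\in J_0$, with solution $y_*$. The function $h=\partial y/\partial\sigma$ at $\sigma_*$ is the regular solution of $Lh=0$ with $h(0)=1$. Because $\lambda_1<0<\lambda_0$, it has exactly one zero and is not square integrable. It is thus negative and unbounded at large $z$. We may choose $z_2$ with $h(z_2)<0$, $h'(z_2)<0$ and $y_*(z_2)>\frac12$.

Take $\sigma\ne\sigma_*$ close to $\sigma_*$, with solution $y$ and weight $\mu$, and put $g=y-y_*$. Then $Z>z_2$ and $y(z_2)>\frac12$. Both $g(z_2)$ and $g'(z_2)$ have the sign of $\sigma_*-\sigma$. Subtracting the two copies of (4) gives

$$(2z\mu g')'=\mu\,\big[4zp_*+2(y+y_*-1)\big]\,g. \tag{33}$$

The square bracket is positive on $[z_2,Z)$. So $g$ and $g'$ keep their sign, and $z\mu|g'|$ increases. If $Z$ were infinite, the exponential decay of $\mu$ would force $|g'|\to\infty$, although $g$ is bounded. Hence $Z$ is finite.

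For $\sigma<\sigma_*$ we have $p(Z)>p_*(Z)>0$, so $\sigma\in J_+$. For $\sigma>\sigma_*$ we have $y(Z)<y_*(Z)<1$, so $\sigma\in J_-$.

The set $J_0$ is therefore discrete, and it is closed in $(-\infty,0)$. If it had more than one point, it would have two adjacent ones. The open interval between them would be covered by $J_+$ and $J_-$ and would meet both, which is impossible. Hence

$$J_+=(-\infty,\sigma_*),\qquad J_0=\{\sigma_*\},\qquad J_-=(\sigma_*,0). \tag{34}$$

*Every fixed point of Wilson-Fisher type belongs to $J_0$.* Consider any fixed point with $u'>0$ at large $\rho$. It gives a solution of (4) on $[0,\infty)$ with $y<1$, and with $y>0$ at large $z$. The weight $\mu$ decays exponentially. By (5), $z\mu p$ has a limit, which must vanish because $y$ is bounded. Thus

$$z\mu p=\int_z^\infty\mu\,y(1-y). \tag{35}$$

For a fixed point of Wilson-Fisher type, $\sigma<0$, and $y<1$ excludes $J_+$. Equation (35) gives $p>0$ wherever $y>0$, which excludes $J_-$. This completes the proof of $(i)$.

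*Other fixed points.* In general, (35) shows that $y$ eventually increases to a limit $y_\infty\in(0,1]$, and that $zp\to2y_\infty(1-y_\infty)/(d-2+4y_\infty)$. Since $p$ is integrable, $y_\infty=1$ and $zp\to0$. The facts of Sec. II C therefore apply. The zeros of $y$ are simple, and their number $j$ is finite. Equation (35) at $z=0$ gives $j\ge1$, and $j=1$ is the Wilson-Fisher case.

Let $N\ge1$. The function $\psi=\sqrt z\,y$, which is the radial part of a known vector eigenperturbation [7], satisfies $\mathcal L\psi=[\kappa+(N-1)/(2z)]\,\psi$. Let $f$ be the regular solution of $\mathcal Lf=\kappa f$ with $f(0)=1$. Then

$$\Omega\equiv2\mu(f\psi'-f'\psi),\qquad\Omega'=\frac{(N-1)\,\mu}{2z^2}\,f\psi.$$

As $f$ and $\psi$ are not proportional, $\Omega$ does not vanish on any interval.

Suppose $f$ has no zero inside one of the $j+1$ nodal intervals of $\psi$. Choose signs so that $f,\psi>0$ there. Then $\Omega$ is non-decreasing, and it is non-negative at the left end. If the interval is bounded, $\Omega\le0$ at the right end, a contradiction. If it is unbounded, $(f/\psi)'=-\Omega/(2\mu\psi^2)\to-\infty$, again a contradiction.

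So $f$ has at least $j+1$ zeros. Its derivative is a regular solution of $Lh=\kappa h$ with at least $j$ zeros. Hence at least $j$ eigenvalues exceed $\kappa>0$, which completes the proof of $(iii)$.

### G. Large $N$ at real fields

From here on, $C,C_1,\dots$ are positive constants independent of $N$, and $N$ is large.

The function (10) has $\varrho'>0$ and maps $(-1,\infty)$ onto $\mathbb R$. It has a single zero $w_\infty\in(-1,0)$. The homogeneous solutions $|w|^\kappa$ of (26) are not differentiable at $w=0$. So (26) has only one smooth solution for given $V(w)$, namely

$$\rho(w)=V_0\,\varrho(w)-\frac12\int_0^1\frac{d\theta}{\theta^{d/2}}\,\frac{V(\theta w)-V_0}{(1+\theta w)^2}. \tag{36}$$

Here $V_0=(d-2)\rho_0=N+O(1)$ is the value of $V$ at the minimum, where $z=\rho_0$.

By (18), $b$ increases and $b/z$ decreases. So $b(z)$ lies between $b(\rho_0)$ and $b(\rho_0)\,z/\rho_0$, and

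$$|V-V_0|\le3\,|z/\rho_0-1|\qquad(z\ge0). \tag{37}$$

Fix $w_-\in(-1,w_\infty)$ and $w_+>0$. Let $I_N$ be the part of $[w_-,w_+]$ on which $\rho\ge0$, and put $\Lambda=\sup_{I_N}|\rho(w)-\rho_0|/|w|$, which is finite. Since $z=\rho(1+w)^2$, (37) gives $|V-V_0|\le C(1+\Lambda/N)|w|$ on $I_N$.

We insert this in (36). The integral converges because $d<4$, and we get $\Lambda\le CN+C(1+\Lambda/N)$. Thus $\Lambda=O(N)$, and (36) becomes

$$\rho(w)=N\varrho(w)+O(1)\quad\text{uniformly on }I_N. \tag{38}$$

As $\varrho(w_-)<0$, the point $w_-$ cannot belong to $I_N$ for large $N$. The left end of $I_N$ is therefore $u'(0)$, where $\rho=0$. Evaluating (38) there gives

$$u'(0)=w_\infty+O(1/N). \tag{39}$$

### H. Large $N$ at imaginary fields

Put $\delta=1/N$, and regard $\tau=\delta\bar z$ as a function of $s=-w/(1+w)\ge s_0$. In this section primes on $\tau$, $\tau_\infty$ and $\Delta$ denote $d/ds$. We have $\tau'=\delta/p$. By Sec. III D, $p$ increases with $s$, so $\tau$ is increasing and concave, and $\tau(\infty)=\delta\zeta^2$. After an integration by parts, (27) reads

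$$2\tau p=2s(1+s)\,\tau-(s-s_0)-d\int_{s_0}^s\tau. \tag{40}$$

The infinite-$N$ counterpart $\tau_\infty(s)=-(1+w)^2\varrho(w)$ vanishes at $s_\infty=-w_\infty/(1+w_\infty)$ and is positive beyond it. It satisfies

$$2s(1+s)\,\tau_\infty'=1+(d-2-4s)\,\tau_\infty. \tag{41}$$

By (41) it cannot increase for ever. At any critical point beyond $s_\infty$ one has $\tau_\infty''=-2\tau_\infty/(s(1+s))<0$. There is thus exactly one such point $s_c$, with $\tau_\infty(s_c)=\tau_c$ and $\tau_\infty''(s_c)=-2/q$, where $q=s_c(1+s_c)/\tau_c$ as in (12).

Integrating (41) gives (40) for $\tau_\infty$, with vanishing left-hand side and with $s_\infty$ in place of $s_0$. By (39), $s_0=s_\infty+O(\delta)$. The difference $\Delta=\tau-\tau_\infty$ therefore obeys

$$2\tau p=2s(1+s)\,\Delta-d\int_{s_0}^s\Delta+O(\delta). \tag{42}$$

Fix $s_1>\max\{s_c,\,2/\tau_c+2\kappa\}$. Since $\tau p$ is non-negative and increasing, Gronwall's inequality gives $-C\delta\le\Delta\le C(\delta+\tau p)$ on $[s_0,s_1]$. Wherever $\tau\ge2\tau_c$ we have $\Delta\ge\tau/2$, so $p$ is bounded below and $\tau'=O(\delta)$. Hence $\tau\le3\tau_c$ on this interval, and

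$$-C_1\delta\le\Delta\le C_1(\delta+p)\qquad\text{on }[s_0,s_1]. \tag{43}$$

We now treat three regions.

*Below $s_c$.* Here $\tau_\infty'\ge C_2(s_c-s)$. We claim that, for large enough $C_3$,

$$\Delta<\frac{C_3\,\delta}{s_c-s}\qquad(s_0\le s<s_c). \tag{44}$$

This holds at $s_0$, where $\Delta=O(\delta)$. At a first point of equality we would have $\Delta\ge2C_1\delta$, so $p\ge\Delta/(2C_1)$ by (43). Then $\Delta'=\delta/p-\tau_\infty'\le(2C_1/C_3-C_2)(s_c-s)<0$. This is impossible, as the right-hand side of (44) increases.

*Near $s_c$.* Write $s=s_c+\delta^{1/3}\xi$ and $\tau=\tau_c+\delta^{2/3}T_N(\xi)$. For fixed $\xi<0$, (43) and (44) give

$$o(1)\le T_N+\xi^2/q\le C_3/|\xi|+o(1). \tag{45}$$

The functions $T_N$ are increasing and concave. By (45), they and their derivatives are bounded on compact sets, uniformly in $N$. For bounded $\xi$, therefore, $\Delta=O(\delta^{2/3})$, and by (44) the integral in (42) is $O(\delta\ln N)$. Since $p=\delta^{2/3}(dT_N/d\xi)^{-1}$, equation (42) becomes

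$$\Big(\frac{dT_N}{d\xi}\Big)^{-1}=q\,T_N+\xi^2+o(1),$$

uniformly on compact sets.

By the Arzelà-Ascoli theorem, every sequence $N\to\infty$ has a subsequence along which $T_N$ converges. The limit $T$ has an inverse which solves the Riccati equation

$$\frac{d\xi}{dT}=\xi^2+qT. \tag{46}$$

By (45), $T\to-\infty$ as $\xi\to-\infty$. The function $\Psi=\exp(-\int\xi\,dT)$ obeys $d^2\Psi/dT^2=-qT\,\Psi$ and decays as $T\to-\infty$. It is therefore a multiple of $\mathrm{Ai}(-q^{1/3}T)$. This determines the limit uniquely, so the whole family converges. Moreover $\xi$ diverges at the first zero of $\Psi$, so that

$$T(\infty)=\alpha_1\,q^{-1/3}. \tag{47}$$

*Above $s_c$.* On $[s_c,s_1]$, monotonicity of $\tau$ and (43) give $\Delta\ge\tau_c-C_1\delta-\tau_\infty\ge C_4(s-s_c)^2-C_1\delta$. Using (43) again, $p\ge C_5(s-s_c)^2$ for $s_c+\delta^{1/3}\le s\le s_1$. For $s\ge s_1$ we have $\tau\ge\tau_c/2$, and (27) gives $p\ge s^2/2$. Integrating $\tau'=\delta/p$, we find

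$$0\le T_N(\infty)-T_N(\xi)\le C/\xi\qquad(\xi\ge1). \tag{48}$$

Letting first $N$ and then $\xi$ tend to infinity, (47) and (48) give $T_N(\infty)\to\alpha_1q^{-1/3}$. This is (12).

Finally, $\tau\to\tau_\infty$ for $s_\infty<s<s_c$ by (43) and (44). For $s\ge s_c$ we have $\tau_c-C_1\delta\le\tau\le\tau(\infty)$, so $\tau\to\tau_c$. Together with $\rho/N=-\tau/(1+w)^2$, (38) and the monotonicity of $\rho(w)$, this gives (11) and completes the proof of $(iv)$.

### I. Three dimensions

For $d=3$ the integral (10) is elementary,

$$\varrho(w)=1+\tfrac32\sqrt w\arctan\sqrt w+\frac{w}{2(1+w)}.$$

The point $w_c=-0.64867\ldots$ is where $M^2=-1$ at infinite $N$, and is the threshold identified in [9]. From (41), $\tau_c=1/(4s_c-1)\approx0.156604$ and $q\approx33.56$. The two terms in (12) are then

$$\zeta^2\approx0.156604\,N+0.7249\,N^{1/3}. \tag{49}$$

Table I compares (49) with the published numerical values. The Airy term accounts for the slow approach of $\zeta/\sqrt{\rho_0}$ to its limit which was noticed in [9].

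| $N$ | first term of (49) | both terms | Ref. [9] |
|---|---|---|---|
| $10^2$ | 15.7 | 19.0 | 19.4 |
| $10^3$ | 156.6 | 163.9 | 164.2 |
| $10^4$ | 1566.0 | 1581.7 | 1582.0 |

*Table I. The parameter $\zeta^2$ in three dimensions. No coefficient has been fitted.*

The bounds (7) and (9) read $N-1<\rho_0<N+2$, $\frac12<\nu<1$ and $\omega>0$. They are respected by all values tabulated in [9] for finite $N>-2$.

## IV. Discussion

We have shown that the local potential approximation has exactly one fixed point of Wilson-Fisher type for each $N>-2$ and $2<d<4$, and that it is regular for all real and imaginary fields. Its exponent $\nu$ lies strictly between the mean field and spherical values. Since $\omega$ never vanishes, no $O(N)$ symmetric perturbation becomes marginal anywhere in this range. For $N\ge1$, any further fixed point whose potential rises at large fields must be multicritical. The result (34) also justifies numerical practice, as it guarantees that bisection in the mass at vanishing field converges to the fixed point.

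At large $N$, the role of the radial mode is contained in the function $V$ of (26). For real fields it shifts $N$ by a bounded amount, and the limit is regular. For imaginary fields $V$ is unbounded, and the solution leaves the infinite-$N$ curve within a layer of width $N^{-1/3}$ in $u'$. This proves the non-commutativity of limits inferred in [9]. It also shows that $\zeta^2/N$ has no expansion in integer powers of $1/N$.

The proofs concern the flow (1) and the equivalent flow (3). They do not cover the endpoint $N=-2$, perturbations which break the symmetry, or the classification of multicritical solutions. Nor do they address higher orders of the derivative expansion. It would be interesting to know whether the monotonicity properties (18) persist for other cutoffs and with an anomalous dimension.

## References

[1] K. G. Wilson and M. E. Fisher, Phys. Rev. Lett. **28** (1972) 240.

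[2] J. Polchinski, Nucl. Phys. B **231** (1984) 269.

[3] C. Wetterich, Phys. Lett. B **301** (1993) 90.

[4] D. F. Litim, Phys. Rev. D **64** (2001) 105007.

[5] T. R. Morris, Phys. Lett. B **334** (1994) 355; *Properties of derivative expansion approximations to the renormalization group*, hep-th/9610012.

[6] J. Comellas and A. Travesset, Nucl. Phys. B **498** (1997) 539, hep-th/9701028.

[7] H. Osborn and D. E. Twigg, *Reparameterisation invariance and RG equations: extension of the local potential approximation*, arXiv:0901.0450.

[8] D. F. Litim and E. Marchais, *Critical $O(N)$ models in the complex field plane*, arXiv:1607.02030.

[9] A. Jüttner, D. F. Litim and E. Marchais, *Global Wilson-Fisher fixed points*, arXiv:1701.05168.

[10] J. Borchardt and B. Knorr, Phys. Rev. D **91** (2015) 105011.

[11] Y.-y. Tan, C. Huang, Y.-r. Chen and W.-j. Fu, *Criticality of the $O(N)$ universality via global solutions to nonperturbative fixed-point equations*, arXiv:2211.10249.

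[12] Y.-y. Tan, W.-j. Fu, L. He and L. Wang, *Solving functional renormalization group equations with neural networks*, arXiv:2603.21151.

[13] G. Felder, *Renormalization group in the local potential approximation*, Commun. Math. Phys. **111** (1987) 101.

[14] P. C. Lima, *Renormalization group fixed points in the local potential approximation for $d\ge3$*, Commun. Math. Phys. **170** (1995) 529; see also the survey in A. Abdesselam, arXiv:0910.1063.

[15] S. Yabunaka and B. Delamotte, Phys. Rev. Lett. **119** (2017) 191602, arXiv:1707.04383; S. Yabunaka, C. Fleming and B. Delamotte, Phys. Rev. E **106** (2022) 054105, arXiv:2104.02744.

[16] C. V. Coffman, Arch. Rational Mech. Anal. **46** (1972) 81; M. K. Kwong, Arch. Rational Mech. Anal. **105** (1989) 243.

[17] E. F. Mishchenko and N. Kh. Rozov, *Differential Equations with Small Parameters and Relaxation Oscillations*, Plenum (1980); M. Krupa and P. Szmolyan, SIAM J. Math. Anal. **33** (2001) 286.

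[18] T. R. Morris, JHEP **07** (2005) 027; see also D. F. Litim, JHEP **07** (2005) 005.

[19] J. Weidmann, *Spectral Theory of Ordinary Differential Operators*, Lecture Notes in Mathematics **1258**, Springer (1987).

[20] NIST Digital Library of Mathematical Functions, §13.9(i).

[21] R. S. Ellis, J. L. Monroe and C. M. Newman, Commun. Math. Phys. **46** (1976) 167.
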